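# Convex transversals of disjoint segments and discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Tamir's problem of deciding whether some convex polygon has a boundary that meets every object of a given set in the plane. Equivalently, we ask whether a set of imprecise points can be placed in convex position. The problem was known to be NP-hard for crossing segments, while the case of disjoint segments was open. We show that it is strongly NP-complete for pairwise disjoint segments, and NP-hard for pairwise disjoint discs of almost equal size. For disjoint segments with $d$ orientations we show that the exponent of the running time must grow at least linearly in $d$, unless the Exponential Time Hypothesis fails. Finally, we settle a second open case: meeting as many segments as possible is NP-hard for axis-parallel segments.

## 1 Introduction

Convexity is one of the first properties one wants to test on a measured shape. If the sample points are exact, a convex hull computation answers the question. Often, however, each point is only known to lie in some region, such as a segment or a disc. The data is then consistent with a convex shape exactly if the boundary of some convex polygon passes through all regions. Such a polygon is called a *convex transversal* or *convex stabber*.

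In 1987, Tamir [16] asked whether the existence of a convex stabber can be decided in polynomial time. The known hardness proofs in the plane use regions that cross each other or that are not convex. In this paper, we treat the basic case of regions that are convex and pairwise disjoint.

### 1.1 Related Work

Goodrich and Snoeyink [6] solve Tamir's problem for $n$ parallel segments in $O(n\log n)$ time. Arkin *et al.* [2] prove it NP-hard for segments that may cross, for scaled copies of a convex polygon, and for balls in three dimensions. For disjoint segments they give a polynomial algorithm, provided that the vertices of the stabber must come from a given finite set. Schlipf [15] proves NP-hardness for disjoint bends, that is, paths of two segments.

Keikha *et al.* [9] consider the *partial* problem, in which the boundary has to meet at least $k$ of the objects. They solve it in polynomial time for disjoint segments with a fixed number of orientations, and prove it NP-hard for crossing segments with three orientations. They name two cases as open: arbitrary disjoint segments, and crossing segments with two orientations.

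For closely related problems, disjointness does remove the hardness. Löffler and van Kreveld [10] show that the largest convex hull of imprecise points given as segments is NP-hard to find. Díaz-Báñez *et al.* [3] find it in polynomial time when the segments are disjoint.

### 1.2 Contribution

We resolve both cases named by Keikha *et al.* For disjoint segments the hardness holds already for Tamir's original problem, with integer coordinates of polynomial magnitude. To our knowledge, no hardness result was known for discs in the plane, even if they may overlap. Table 1 lists the results.

| objects | to be stabbed | known | this paper |
|---|---|---|---|
| disjoint segments | all | polynomial for given candidate vertices [2] | strongly NP-complete |
| disjoint segments, $d$ orientations | all | polynomial for fixed $d$ [9] | exponent $\Omega(d)$\* |
| disjoint discs | all | NP-hard for balls in 3D [2] | NP-hard |
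| axis-parallel segments | at least $k$ | NP-hard for three orientations [9] | NP-hard |

**Table 1.** The complexity of convex stabbing. \*Assuming the Exponential Time Hypothesis.

As in [2, 15], we use segments that run across the polygon and can be stabbed at either end. When such segments are disjoint, they are too restricted to wire up a formula in the usual way. We therefore store information in the *positions* of the vertices, which slide along short tangent segments. In this way the lower and the upper boundary each compute a product of numbers.

Section 2 describes this construction. Section 3 applies it to segments and Section 4 adapts it to discs. Section 5 treats axis-parallel segments by a separate reduction. Two longer proofs are given in the appendix.

### 1.3 Preliminaries

All inputs have rational coordinates and radii. A convex polygon $K$, which may degenerate to a segment or a point, *stabs* an object $s$ if its boundary meets $s$. Since our objects are connected, this holds if and only if $s$ meets $K$ and is not contained in the interior of $K$. Allowing other convex sets makes no difference, because we can pass to the convex hull of one boundary point per stabbed object.

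We use the following known facts.

- EXACT COVER BY 3-SETS is NP-complete [5]. It asks whether a given family of triples contains a subfamily that covers every element of the ground set exactly once.
- INDEPENDENT SET is NP-hard for planar graphs of maximum degree 3 [4]. Such graphs have crossing-free orthogonal drawings on a grid of polynomial size, which can be found in polynomial time [17].
- The Exponential Time Hypothesis (ETH) states that 3-SAT with $n$ variables cannot be solved in $O(2^{\delta n})$ time, for some $\delta>0$. It implies that, for some $c_0>0$, SUBSET SUM with $m$ numbers cannot be solved in time $2^{c_0m}$ times a polynomial in the input length [7, 8].

## 2 Construction of ladders

In this section, we turn a numerical selection problem into a set of disjoint segments.

### 2.1 Schemes

A *scheme* is a sequence of $N$ *cells*. Cell $i$ has an integer width $L_i$ and integer *marks* $s_{i,0},\dots,s_{i,r_i}\in[2,L_i-2]$, where $r_i\ge1$. If $r_i\ge 2$, the marks must be strictly increasing. If $r_i=1$, the two marks are arbitrary.

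A *choice* selects an index $j_i\in\{1,\dots,r_i\}$ in every cell. It determines the numbers

$$p_i=s_{i,j_i},\qquad q_i=L_i-p_i,\qquad q_i'=s_{i,j_i-1},\qquad p_i'=L_i-q_i',$$

and the two *gains*

$$G=\prod_{i=1}^N \frac{p_i}{q_i},\qquad G'=\prod_{i=1}^N\frac{p_i'}{q_i'}.$$

We call the choice *balanced* if $G\ge1$ and $G'\ge1$. We write $W=\prod_i L_i$, $x_i=L_1+\dots+L_i$ and $X=x_N$, with $x_0=0$. A gain is a quotient of positive integers that are at most $W$. Hence a gain below 1 is at most $1-1/W$.

### 2.2 The segments

Let $U>2$ and $V\ge2$ be rational. Define the intervals

$$I_0=[1/U,\,1/2],\qquad I_N=[0,\,1/V],\qquad I_i=[0,\,1/2]\quad(0<i<N).$$

Let $\varphi(x)=x^2-(X+1)^2-2$, so that $\varphi\le-2$ on $[-1,X+1]$. The *$(U,V)$-ladder* of the scheme has two kinds of segments.

**Rails.** For $0\le i\le N$, the $i$-th *lower rail* and the $i$-th *upper rail* consist of the points

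$$A_i(t)=(x_i+t,\ \varphi(x_i)+2x_it),\quad t\in I_i,$$

$$A_i'(t)=(x_i-t,\ -\varphi(x_i)+2x_it),\quad t\in I_{N-i}.$$

They are pieces of the tangents at $x_i$ to the parabolas $y=\varphi(x)$ and $y=-\varphi(x)$.

**Rungs.** The *chord* of cell $i$ joins the points of the lower parabola at $x_{i-1}$ and $x_i$. The *foot* of a mark $s$ is the point of the chord with abscissa $x_{i-1}+s$. Its *head* is the mirror image of the foot in the $x$-axis. Every mark yields one vertical segment, called a *rung*:

1. For $s_{i,0}$, the *upper post* runs from the head down to $y=1$.
2. For $s_{i,r_i}$, the *lower post* runs from the foot up to $y=-1$.
3. For every other mark, a *bridge* runs from the foot to the head.

Rails stay within horizontal distance $1/2$ of their $x_i$, while rungs keep distance at least 2 from every $x_i$. Two rungs can share an abscissa only if they are the two posts of a cell. Thus all segments are pairwise disjoint.

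For a given choice, we define two sequences, one running to the right and one to the left:

$$u_0=U,\quad u_i=\frac{p_iu_{i-1}-2}{q_i};\qquad\qquad u'_N=U,\quad u'_{i-1}=\frac{p_i'u_i'-2}{q_i'}.$$

We call the choice *$(U,V)$-passable* if all terms are at least 2 and $u_N,u_0'\ge V$.

**Lemma 1.** *The $(U,V)$-ladder has a convex stabber if and only if some choice is $(U,V)$-passable.*

*Proof.* Take parameters $t_i,t_i'$ on all rails. In cell $i$, we call $A_{i-1}(t_{i-1})A_i(t_i)$ the *lower edge* and $A'_{i-1}(t'_{i-1})A'_i(t'_i)$ the *upper edge*. They lie in $y\le-2$ and $y\ge2$, respectively.

The ends of the lower edge have heights $-L_it_{i-1}$ and $L_it_i$ above the line of the chord. So at a mark $s$, the height of this edge above the foot is

$$\frac{L_i\,\bigl(s\,t_i-(L_i-s)\,t_{i-1}-2t_{i-1}t_i\bigr)}{L_i+t_i-t_{i-1}}. \tag{1}$$

The foot therefore lies on or below the lower edge if and only if

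$$s\,t_i-(L_i-s)\,t_{i-1}\ \ge\ 2t_{i-1}t_i. \tag{2}$$

The mirror image of $A_i'(t)$ is $A_i(-t)$. Hence the head lies on or above the upper edge if and only if

$$(L_i-s)\,t'_{i-1}-s\,t'_i\ \ge\ 2t'_{i-1}t'_i. \tag{3}$$

Suppose that $K$ is a stabber, and take the parameters so that all rail points lie in $K$. A rung strictly between the two edges of its cell would lie in the interior of $K$. So the lower post satisfies (2), the upper post satisfies (3), and every bridge satisfies (2) or (3). Let $j_i\ge1$ be the smallest index for which $s_{i,j_i}$ satisfies (2). Then $s_{i,j_i-1}$ satisfies (3).

Since $t_0>0$, inequality (2) shows that all $t_i$ are positive. Dividing it by $t_{i-1}t_i$ gives $1/t_i\le (p_i/t_{i-1}-2)/q_i$. By induction $u_i\ge1/t_i\ge2$, and $u_N\ge1/t_N\ge V$. The same argument applies to (3), from right to left. So the choice is passable.

Conversely, given a passable choice, put $t_i=1/u_i$ and $t_i'=1/u_i'$. These parameters lie in the required intervals. The points $A_i(t_i)$ lie on the upper envelope of the tangents to $\varphi$ at $x_0,\dots,x_N$, so the lower edges form a convex chain. Extend its first and last edge to $x=-1$ and $x=X+1$. The extensions lie on or below the envelope, so the whole chain stays in $y\le-2$. Do the same for the upper edges, and let $K$ be the convex polygon between the two chains.

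This polygon stabs all rails and meets all rungs. Inequality (2) is tight for $s_{i,j_i}$, and so holds for all later marks. Inequality (3) is tight for $s_{i,j_i-1}$, and so holds for all earlier marks. Hence no rung lies in the interior of $K$. □

When $U$ is large, the constant terms of the recurrences have no effect on the outcome.

**Lemma 2.** *Let $D=U-V$, and assume $D\ge NW$ and $U\ge2WD$. Then a choice is $(U,V)$-passable if and only if it is balanced.*

*Proof.* We have $u_i=G_iU-E_i$, where

$$G_i=\prod_{h\le i}\frac{p_h}{q_h}\ge\frac1W,\qquad E_i=\sum_{h\le i}\frac2{q_h}\prod_{h<g\le i}\frac{p_g}{q_g}\in[0,NW].$$

Thus $u_i\ge2D-NW\ge2$ for every choice. If $G\ge1$, then $u_N\ge U-NW\ge V$. If $G<1$, then $u_N\le(1-1/W)U\le U-2D<V$. The second sequence behaves in the same way with $G'$. □

## 3 Hardness results for disjoint segments

### 3.1 Basic reduction

We start from an instance of EXACT COVER BY 3-SETS and encode it by primes, as is usual for product problems [5, 11]. Each element $e$ receives its own prime $\pi_e$, where we use the smallest primes available. We may assume that $e$ occurs in $d_e\ge1$ triples. The *weight* of a triple is the product of its three primes. Our scheme has the following cells.

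| cells | width | marks | $(p/q,\ p'/q')$ |
|---|---|---|---|
| one per triple, of weight $w$ | $2w+2$ | $2,\ w+1,\ 2w$ | $(1,w)$ or $(w,1)$ |
| one per element $e$ | $2\pi_e+2$ | $\pi_e+1,\ 2$ | $(1/\pi_e,\,1)$ |
| $d_e-1$ per element $e$ | $2\pi_e+2$ | $2\pi_e,\ \pi_e+1$ | $(1,\,1/\pi_e)$ |

A choice corresponds to the set $J$ of triples whose cell contributes $(w,1)$. Let $w_J$ be the product of their weights, and let $B=\prod_e\pi_e$. The product of all weights is $\prod_e\pi_e^{d_e}$, so $G=w_J/B$ and $G'=B/w_J$. The choice is balanced exactly if $w_J=B$. By unique factorisation we obtain the following.

**Lemma 3.** *This scheme has a balanced choice if and only if there is an exact cover. The number of cells and their widths are polynomially bounded.*

Lemmas 1–3 with $U=2NW^2$ and $V=U-NW$ already prove NP-hardness. However, $U$ and $V$ are exponentially large.

### 3.2 Small coordinates

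We now let the ladder produce these large numbers by itself. Let $N$ and $W$ refer to the scheme above, and put $m=\lceil\log_2(NW)\rceil$, which is polynomially bounded.

A *ramp* consists of $2m+1$ cells. The middle one has width 12 and marks $8,8$. All others have width 6 and marks $4,4$. We put a ramp in front of the scheme, and its mirror image (with marks $4,4$ and $2,2$, respectively) behind it. We then take the $(4,2)$-ladder of the extended scheme.

Each of the two sequences starts at 4 and first climbs a ramp. An ordinary cell maps $u$ to $2u-1$, and so doubles $u-1$. The middle cell maps $u$ to $2u-\frac12$. The sequence therefore enters the original scheme with the value

$$U=6\cdot4^m+2^{m-1}+1.$$

Afterwards it descends the other ramp. Here an ordinary cell maps $u$ to $(u-1)/2$, and so halves $u+1$. The middle cell maps $u$ to $u/2-\frac14$. Computing backwards, all terms on this ramp are at least 2 if and only if the sequence enters it with a value of at least

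$$V=6\cdot4^m-2^{m-1}-1.$$

So a choice is $(4,2)$-passable in the extended scheme exactly if it is $(U,V)$-passable in the original one. We have $D=U-V=2^m+2\ge NW$ and $2WD\le4\cdot4^m\le U$. By Lemmas 1–3, the ladder has a convex stabber if and only if there is an exact cover.

All its coordinates are polynomially bounded multiples of $1/4$, and we scale them by 4. Membership in NP is shown in Appendix A. This gives our main theorem.

**Theorem 1.** *It is NP-complete to decide whether $n$ pairwise disjoint segments in the plane have a convex stabber, even if all endpoints have integer coordinates bounded by a polynomial in $n$.*

### 3.3 Few orientations

The ladder of a scheme with $N$ cells has at most $2N+3$ orientations, however many marks there are. We exploit this by splitting an instance of SUBSET SUM into a few large groups, as in lower bounds for $k$-SUM [12].

Consider $m$ positive integers with sum $Q-1$ and a target $0\le T<Q$. Fix $k$, split the integers into $k$ groups of size at most $\lceil m/k\rceil$, and put $h=2^{\lceil m/k\rceil}$. List the subset sums of group $i$ as $a_{i,0},\dots,a_{i,h-1}$, with repetitions if needed. For this group we form the *pairs*

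$$3Qj+a_{i,j},\qquad 3Qj+a_{i,j}+2Q\qquad(0\le j<h).$$

Together they form a strictly increasing sequence. Consecutive terms differ by $2Q$ if they are a pair, and by less otherwise.

For every $J\in\{0,\dots,kh\}$ we put $Z=3QJ+T$ and build a scheme with $k+1$ cells. Each cell has width $2M$, and its marks have the form $M+z$ for certain *offsets* $z$. The offsets of cell $i\le k$ are the doubled terms of the sequence of group $i$. The last cell has the two offsets $-2Z-1$ and $-2Z-4Qk+1$, in this order. Let $R$ be $k+1$ times the largest absolute value of an offset, and take $M=2R^2$.

For offsets $z_1,\dots,z_{k+1}$ with elementary symmetric polynomials $e_j$, we have

$$\prod_i(M+z_i)-\prod_i(M-z_i)=2M^k\sum_{j\text{ odd}}e_jM^{1-j}.$$

Since $|e_j|\le R^j$, the terms of the sum with $j\ge3$ add up to less than 1 in absolute value. If we take one offset per cell, then $e_1=\sum_i z_i$ is an odd integer, and so it determines the sign.

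A choice selects consecutive terms $y_i^-<y_i^+$ in each of the $k$ sequences. By the above,

$$G\ge1\iff\sum_iy_i^+\ge Z+2Qk,\qquad\quad G'\ge1\iff\sum_iy_i^-\le Z.$$

Both conditions hold exactly if every $(y_i^-,y_i^+)$ is a pair and $\sum_iy_i^-=Z$. If these pairs have indices $j_1,\dots,j_k$, the last equation means $\sum_ij_i=J$ and $\sum_ia_{i,j_i}=T$. So the target is a subset sum if and only if one of our schemes has a balanced choice.

By Lemmas 1 and 2, this can be decided by testing $O(kh)$ ladders. Each has $O(kh)$ segments and at most $2k+5$ orientations. For fixed $k$, the coordinates have polynomial bit length.

Now let $d\ge12$ and $k=\lfloor(d-5)/2\rfloor\ge d/4$. An algorithm with exponent $cd$ would solve SUBSET SUM in time $2^{(4/d+4c)m}$ times a polynomial. For $c=c_0/8$ and $d\ge8/c_0$, this contradicts ETH.

**Theorem 2.** *Assume ETH. There is a constant $c>0$ such that, for every sufficiently large $d$, the existence of a convex stabber for $n$ disjoint segments with at most $d$ orientations and $b$-bit coordinates cannot be decided in $n^{cd}\,b^{O(1)}$ time.*

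## 4 Hardness result for disjoint discs

We take the scheme of Section 3.1, without ramps, and multiply all widths and marks by 10. The gains do not change. The marks of a cell are now at least 10 apart, and at least 20 away from the ends of the cell. Let $N$, $W$ and $X$ refer to this scheme. For a rational $0<\varepsilon\le1/4$ put

$$\kappa=\frac{\varepsilon}{4NWX^2},\qquad \eta=\kappa X,\qquad \tau=\frac{\kappa\eta}{24W^3},\qquad \tau'=\Bigl(1+\frac1{2W}\Bigr)\tau,\qquad \xi=48W^2\tau^2 .$$

We use the very flat parabola $\varphi(x)=\kappa x^2-1$, and write $y=c_i(x)$ for the line of its chord in cell $i$. A disc *rests on* a line at $x$ if it touches the line from above in the point with abscissa $x$. It *hangs from* the line if it touches it there from below. The segments of the ladder are replaced as follows.

1. For $0<i<N$, the lower rail is a unit disc that hangs at $x_i$ from the tangent to $\varphi$ at $x_i$. The upper rail is its mirror image in the $x$-axis.
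2. The first and last lower rail are unit discs that hang from $c_1-\kappa L_1\tau$ at $x_0$ and from $c_N+\kappa L_N\tau'$ at $x_N$.
3. The first and last upper rail are the mirror images of the unit discs that hang from $c_1+\kappa L_1\tau'$ at $x_0$ and from $c_N-\kappa L_N\tau$ at $x_N$.
4. A lower post with mark $s$ is a disc of radius $1-\varepsilon$ that rests on $c_i$ at $x_{i-1}+s$. An upper post is the mirror image of such a disc.
5. A bridge with mark $s$ is the disc that rests on $c_i$ at $x_{i-1}+s$ and has its centre on the $x$-axis.

The parabola is so flat that a rung disc restricts an edge almost as its point of contact does. In turn, $\tau$ is so small that a rail disc is almost straight where it matters.

In Appendix B we show that these discs are disjoint, and that a convex stabber yields a balanced choice. Conversely, a balanced choice yields a stabber whose boundary enters every disc to depth at least $\xi/4$. This margin allows us to make all centres and radii rational.

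**Theorem 3.** *For every fixed $\varepsilon>0$, it is NP-hard to decide whether a set of pairwise disjoint discs with radii between $1-\varepsilon$ and $1$ has a convex stabber.*

## 5 Hardness result for axis-parallel segments

We turn to the partial problem and allow the segments to intersect. Take a planar graph of maximum degree 3 with an orthogonal grid drawing. After refining the grid and adding small detours, we may assume that the interior of every edge contains three consecutive grid points of one column. Subdivide every edge at all its inner grid points. If their number is odd, omit the middle one of those three.

Subdividing an edge twice raises the independence number by exactly one [13]. So it is NP-hard to compute the independence number $\alpha$ of the resulting graph $\Gamma$. Every edge of $\Gamma$ is either a *row edge*, which joins horizontal grid neighbours, or a *column edge*, which joins consecutive vertices of a column.

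**Sites.** We wind the grid around a convex curve. Number the rows $1,\dots,m$ and the columns $0,\dots,4h-1$. Put $X=(h+1)m+1$ and $H=X^2+1$. For a vertex in row $r$ and column $4c+a$ with $0\le a\le3$, let $i=cm+r$. Its *site* is

$$(i,\,H-i^2),\qquad(-i,\,H-i^2),\qquad(-i,\,i^2-H),\qquad(i+m,\,i^2-H)$$

for $a=0,1,2,3$, respectively. We identify vertices with their sites, and add the four *anchors* $(\pm X,0)$ and $(0,\pm H)$. All these points lie on the boundary of the convex set

$$\{(x,y):\ |x|\le X,\ \operatorname{dist}(x,[0,m])^2-H\le y\le H-x^2\}.$$

Each straight piece of this boundary contains only one of them, so they are the vertices of a convex polygon $P$. The two sites of a row edge share a coordinate. The two sites of a column edge are adjacent on $P$.

**Segments.** Let $C$ be the convex hull of the anchors. For a site $v$, let $P_v$ be the convex hull of all vertices of $P$ except $v$. For every edge $e=vw$ we construct an axis-parallel segment $s_e$ such that

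- $s_e$ meets $C$,
- $s_e$ is contained neither in $P_v$ nor in $P_w$, and
- $s_e$ lies in the interior of $\operatorname{conv}(C\cup\{v,w\})$.

For a row edge, the segment $vw$ passes through the interior of $C$, and we shorten it slightly at both ends. For a column edge, the midpoint of $vw$ lies outside $P_v$ and $P_w$. We join it vertically to the $x$-axis, which we reach in the interior of $C$, and shorten this segment slightly at the midpoint.

Choose $\delta>0$ such that the $2\delta$-neighbourhood of every $s_e$ still lies in $\operatorname{conv}(C\cup\{v,w\})$. The shortened segments and $\delta$ can be computed in polynomial time.

Let $\Gamma$ have $n_0$ vertices and $n_1$ edges, and put $M=n_0+n_1+1$. At every site we attach one horizontal segment of length $\delta$. At every anchor we attach $M$ horizontal segments with distinct lengths at most $\delta$.

**Lemma 4.** *The largest number of these segments that a convex polygon can stab is $4M+n_1+\alpha$.*

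*Proof.* Let $I$ be an independent set and $K=\operatorname{conv}(C\cup I)$. This polygon stabs the $4M+|I|$ segments attached to its vertices. For every edge $e=vw$, it contains $C$ and lies in $P_v$ or in $P_w$. So it also stabs $s_e$.

Conversely, let $K$ stab at least $4M$ segments. Then it comes within distance $\delta$ of every anchor. Let $I$ be the set of sites whose attached segment is stabbed.

Suppose that an edge $e=vw$ has both ends in $I$. Then the $\delta$-neighbourhood of $K$ contains $\operatorname{conv}(C\cup\{v,w\})$, and hence the $2\delta$-neighbourhood of $s_e$. Comparing support functions shows that $K$ contains the $\delta$-neighbourhood of $s_e$. So $s_e$ is not stabbed.

If $I$ spans $f$ edges, then $K$ therefore stabs at most $4M+n_1+|I|-f$ segments. Deleting one end of each of these edges from $I$ shows that $|I|-f\le\alpha$. □

**Theorem 4.** *Given a set of horizontal and vertical segments and an integer $k$, it is NP-hard to decide whether some convex polygon stabs at least $k$ of the segments.*

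## 6 Conclusions and Future Work

We have shown that convex stabbing remains hard for disjoint segments and for disjoint discs. In particular, the algorithms of Arkin *et al.* and Keikha *et al.* cannot be freed from their restrictions to given vertices and to few orientations, unless P = NP. For the partial problem with crossing segments, two orientations already suffice for hardness.

Our discs have almost equal radii, but the case of congruent discs remains open. We also do not know whether the problem for discs is strongly NP-hard, or whether it belongs to NP.

## A Membership in NP for Theorem 1

We show that if disjoint segments have a stabber, then they have one whose coordinates are of the form $a+b\sqrt c$ with rationals of polynomial bit length. Such a polygon can be verified in polynomial time, since each orientation test involves only a constant number of square roots. As in work on nested polygons [1], the point is that fractional linear maps are closed under composition.

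If a line meets all segments, then so does a line through two endpoints, and a long piece of it is a stabber. So we assume that there is no such line. Then every convex set that meets all segments has interior points.

**Fixed and sliding vertices.** Let $K_0$ be a stabber. Select one point of $s\cap K_0$ for each segment $s$, such that the convex hull $K$ of the selected points has minimum perimeter. Since $K\subseteq K_0$, it is again a stabber.

Each vertex $v$ of $K$ lies on exactly one segment $s$, and $K\cap s=\{v\}$. Indeed, selecting another point of $K\cap s$ would give a proper convex subset of $K$, which has a smaller perimeter (see, e.g., [14]). So either $v$ is an endpoint of $s$, and we call it *fixed*, or the line of $s$ supports $K$, and we call $v$ *sliding*.

We keep the fixed vertices, and parametrise the sliding ones along their segments by $z_1,\dots,z_k\in[0,1]$. Let $\mathcal Z$ be the set of parameter vectors for which

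1. the vertices, in their given order, run counterclockwise around a convex polygon, with straight angles allowed;
2. for each sliding vertex, the line of its segment supports this polygon; and
3. the polygon stabs all segments.

Two vertices can never coincide, and a limit of such polygons still has interior points. Hence $\mathcal Z$ is compact and non-empty. Let $z$ be its lexicographically largest element.

**Perturbations.** Consider the orientation determinants of all triples of endpoints and sliding vertices that contain at most two sliding vertices. Add the polynomials $z_i$ and $z_i-1$. Call one of these polynomials *active* if it vanishes at $z$ but not identically.

*Claim.* If $\tilde z$ is sufficiently close to $z$ and all active polynomials vanish at $\tilde z$, then $\tilde z\in\mathcal Z$.

*Proof.* All our polynomials have the same sign at $z$ and $\tilde z$. This gives $\tilde z\in[0,1]^k$ and condition 2.

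For condition 1, strict turns remain strict. A straight angle at a fixed vertex is described by one of our determinants. At a sliding vertex with a straight angle, both neighbours lie on the line of its segment, and they stay on this line.

For condition 3, whether an edge meets a segment is determined by the signs of four of our determinants, unless all four vanish. In that case it is determined by the order of the points on their common line. This order does not change, because a sliding vertex either stays at an endpoint or differs from all endpoints. □

**Solving the equations.** An active polynomial has the form $az_iz_j+bz_i+cz_j+d$. If $ad=bc$, it is a product of univariate factors of degree at most one, and we replace it by a factor that vanishes at $z$. Otherwise it expresses $z_j$ as an invertible fractional linear function of $z_i$, and we link the two variables.

In each connected component of the link graph, let $\zeta$ be the variable with the smallest index. Along a spanning tree, every variable of the component is a fractional linear function of $\zeta$. Its coefficients come from a product of at most $k$ matrices of size $2\times2$, so they have polynomial bit length. After substituting and clearing denominators, every remaining equation of the component has degree at most 2 in $\zeta$.

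If all these equations were trivial, we could increase $\zeta$ slightly, and by the claim we would stay in $\mathcal Z$. This contradicts the choice of $z$. So $\zeta$ is a root of a non-zero polynomial of degree at most 2 with coefficients of polynomial bit length. Hence all coordinates have the required form. □

## B Proof of Theorem 3

We use the notation of Section 4. We have $\kappa X^2\le\varepsilon/4$ and $N\eta\le1/(4W)$, and every cell has width at least 60. All lines of the construction have slope at most $2\eta\le1/2$ in absolute value.

Every disc lies within horizontal distance 2 of its point of contact. Therefore the lower rails lie in $y\le-1+2\kappa X^2\le-1+\varepsilon/2$, and the upper rails lie in $y\ge1-\varepsilon/2$. Apart from opposite rails, any two discs have points of contact whose abscissae differ by at least 10. So the discs are disjoint.

A bridge that rests at $x$ on a chord of slope $\sigma$ has radius $|c_i(x)|\sqrt{1+\sigma^2}$. This is at least $1-\kappa X^2$ and at most $(1-\kappa)(1+2\eta^2)\le1$. So all radii lie in $[1-\varepsilon,1]$.

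We need two observations, which also hold upside down. In both, a disc of radius $r\in[1/2,1]$ rests at $x$ on a line $\ell$ of slope $\sigma$, where $|\sigma|\le1/2$.

**Observation 1.** *If a line $\tilde\ell$ has slope $\sigma+\delta$ and $\tilde\ell(x)<\ell(x)-\delta^2/2$, then the disc lies strictly above $\tilde\ell$.*

*Proof.* Let $F(\sigma)=\sqrt{1+\sigma^2}$. At abscissa $x$, the lower tangent of slope $\sigma+\delta$ lies below $\ell$ by $r\bigl(F(\sigma+\delta)-F(\sigma)-\delta F'(\sigma)\bigr)$. Since $F''\le1$, this is at most $\delta^2/2$. □

**Observation 2.** *If $12t^2\le h\le1/12$, then the point $(x+t,\ \ell(x+t)+h)$ lies in the disc, at distance at least $h/4$ from its boundary.*

*Proof.* Let $\rho$ be the distance of the point from the centre. Then

$$r^2-\rho^2=\frac{2rh}{\sqrt{1+\sigma^2}}-t^2-(\sigma t+h)^2\ \ge\ 0.89h-\tfrac32t^2-2h^2\ \ge\ \frac h2 .$$

Dividing by $r+\rho\le2$ gives the bound. □

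*Claim (1).* If the discs have a convex stabber, then there is a balanced choice.

*Proof.* Pick a point of the stabber in each rail. These points define a lower and an upper edge in every cell. No rung lies strictly between the two edges of its cell.

A lower post lies in $y\le1+\kappa X^2-2\varepsilon$, and hence strictly below the upper edge. In the same way, an upper post lies strictly above the lower edge. As in Lemma 1, there is an index $j_i\ge1$ such that rung $j_i$ is not strictly above the lower edge, and rung $j_i-1$ is not strictly below the upper edge. We show that this choice has $G\ge1$. The proof of $G'\ge1$ is the same, with up and down as well as left and right exchanged.

Fix a cell $i$, and write $L,p,q$ for $L_i,p_i,q_i$. At abscissa $x_{i-1}+s$, let the line of the lower edge have height $\kappa g(s)$ above $c_i$. The function $g$ is affine. Its slope $\beta$ satisfies $|\kappa\beta|\le1$, since the ends of the edge differ by at most 3 vertically and by at least 56 horizontally.

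Relative to $c_i$, the tangents at $x_{i-1}$ and $x_i$ have heights $-\kappa Ls$ and $\kappa L(s-L)$. So $g\le2L$ at both ends of the edge, and this also holds at the first and last rail. By Observation 1,

$$g(p)\ge-\kappa\beta^2/2\ge-|\beta|/2.$$

Both ends have horizontal distance at least 18 from the mark $p$. Hence $2L\ge18|\beta|-|\beta|/2$, which gives $|\beta|\le L$ and $\kappa\beta^2/2\le\eta|\beta|$. So there is a $\tilde p$ with $|\tilde p-p|\le\eta$ and $g(\tilde p)\ge0$.

For $0<i<N$, let $x_i+t_i$ be the abscissa of the point picked in the $i$-th lower rail. Put $t_0=\tau$ and $t_N=\tau'$. Then in every cell

$$g(a)\le-Lt_{i-1}\qquad\text{and}\qquad g(L+b)\le Lt_i$$

for suitable $a,b\in[-2,2]$. At an inner rail we take $a=t_{i-1}$ or $b=t_i$. At the first rail, Observation 1 gives $g(0)\le-L\tau+\eta|\beta|$, so some $a$ with $|a|\le\eta$ works. In the same way some $b$ with $|b|\le\eta$ works at the last rail.

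Interpolating at $\tilde p$ yields

$$t_i\,(\tilde p-a)\ \ge\ t_{i-1}\,(L+b-\tilde p).$$

By induction all $t_i$ are positive, and therefore $a,b\ge-\eta$. Since $p,q\ge20$, we obtain

$$t_i\ \ge\ \frac{q-2\eta}{p+2\eta}\,t_{i-1}\ \ge\ (1-\eta)\,\frac qp\,t_{i-1}.$$

Multiplying over all cells gives

$$G\ \ge\ (1-N\eta)\,\frac{\tau}{\tau'}\ \ge\ \frac{1-1/(4W)}{1+1/(2W)}\ >\ 1-\frac1W .$$

Hence $G\ge1$. □

*Claim (2).* If there is a balanced choice, then the boundary of some convex polygon enters every disc to depth at least $\xi/4$.

*Proof.* Again we describe the lower chain; the upper chain is symmetric. Put $t_0=\tau$ and $t_i=(1+\eta)(q_i/p_i)\,t_{i-1}$. Since $(1+\eta)^N\le1+1/(2W)$ and $G\ge1$, we have

$$\tau/W\le t_i\le2W\tau\le\eta\qquad\text{and}\qquad t_N\le\tau'.$$

Take the point with abscissa $x_i+t_i$ on the tangent to $\varphi$ at $x_i$, and lower it by $\xi$. These points form a convex chain.

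For $i<N$, the $i$-th point lies exactly $\xi$ below the line from which its rail hangs. For $i=N$, this distance is $\xi+\kappa L_N(\tau'-t_N)\in[\xi,1/12]$. As $12t_i^2\le\xi$, Observation 2 gives depth at least $\xi/4$ in every lower rail.

Now consider a mark $s\ge p_i$ of cell $i$. We have

$$s\,t_i-(L_i-s)\,t_{i-1}-2t_{i-1}t_i\ \ge\ (\eta q_i-2t_i)\,t_{i-1}\ \ge\ 8\eta\tau/W.$$

The height of the chain above the chord at this mark is $\kappa$ times expression (1), minus $\xi$. So it is at least $4\kappa\eta\tau/W-\xi=\xi$, and it is at most $\kappa L_it_i\le1/12$. By Observation 2, the lower chain enters all rungs with index at least $j_i$ to depth at least $\xi/4$. The upper chain does the same for the remaining rungs and the upper rails.

Extended to $[-1,X+1]$, the two chains stay on opposite sides of the $x$-axis. So they bound a convex polygon. □

Finally, we replace each disc by one with rational centre and radius that is contained in it and contains all its points of depth at least $\xi/4$. This takes polynomial time, since $\log(1/\xi)$ is polynomially bounded. The new discs are disjoint and have radii in $[1-2\varepsilon,1]$.

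A stabber of the new discs also stabs the old ones, and the polygon of Claim (2) stabs the new discs. By the two claims and Lemma 3, the new discs have a convex stabber if and only if there is an exact cover. Running the construction with a rational parameter of at most $\varepsilon/2$ proves the theorem. □
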